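# Nonnegative linearization for little $q$-Jacobi polynomials from an addition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** An addition formula for the product of two little $q$-Jacobi polynomials $p_n(z;q^\alpha,q^\beta;q)$ is derived from their $q$-difference equation. It writes each linearization coefficient as a finite weighted sum of squares. The coefficients turn out to be nonnegative for all $0<q<1$ if $\alpha\ge\beta\ge0$, which was known for $\beta=0$. The conditions $\alpha\ge\beta$ and $\alpha\ge 0$ are necessary when $q$ tends to $1$. In particular, the little $q$-ultraspherical polynomials have nonnegative linearization for all $q$ if and only if $\alpha\ge0$.

## 1. Introduction

For a system of orthogonal polynomials $p_n$, the linearization problem asks when all coefficients in
$$
p_l\,p_m=\sum_{n=|l-m|}^{l+m} g(l,m,n)\,p_n \tag{1.1}
$$
are nonnegative. If they are, and if the $p_n$ take the value $1$ at a common point, then (1.1) defines a hypergroup on $\mathbb Z_+$, cf. Lasser [12]. Gasper [5] solved the problem for the Jacobi polynomials. His region contains all $(\alpha,\beta)$ with $\alpha\ge\beta$ and $\alpha+\beta\ge-1$. See Kahler [7] for strict positivity, and Rahman [14] for the continuous $q$-Jacobi polynomials.

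Less is known for the little $q$-Jacobi polynomials $p_n(z;q^\alpha,q^\beta;q)$. Koornwinder [10, §7] obtained nonnegativity for $\alpha=\beta=0$ from the quantum $SU(2)$ group. Floris [4, Theorem 4] obtained the half-line $\alpha>0$, $\beta=0$ from the $q$-disk polynomials. To our knowledge these are the only cases in which nonnegativity has been proved for all $q$. The general criteria of Askey [2] and Szwarc [15] do not apply, because the recurrence coefficients tend to zero. Sufficient conditions of another type, for discrete measures, are given by Młotkowski and Szwarc [13].

We prove nonnegativity for all $q\in(0,1)$ in the sector $\alpha\ge\beta\ge0$, and strict positivity when $\alpha>\beta\ge 0$. We also show that some coefficient is negative for all $q$ close to $1$ if $\alpha<\beta$ or $\alpha<0$. So for $\beta\ge0$ nonnegativity holds for all $q$ precisely when $\alpha\ge\beta$. For $\alpha=\beta$ the threshold is $\alpha=0$, whereas the classical threshold is $\alpha=-\frac12$. We do not decide the half-strip $\alpha\ge0$, $-1<\beta<0$, nor do we determine the region for a single fixed $q$.

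The idea of deducing nonnegative linearization from an addition formula is due to Koornwinder [9], and formula (4.4) below is a $q$-analogue of the identity behind his argument. In [9] that identity comes from Parseval's relation applied to the addition formula for Jacobi polynomials. Here it is proved directly. We let the $q$-difference operator act on a finite family of products of contiguous polynomials, and we show that it acts by a symmetrisable matrix.

Section 2 contains the facts on little $q$-Jacobi polynomials that we need. The matrix is computed in §3. The addition formula and the positivity theorem follow in §4, and the necessary conditions are proved in §5.

## 2. Preliminaries on little $q$-Jacobi polynomials

Throughout $0<q<1$, and the notation for $q$-series is that of [6]. For $0<a,b<q^{-1}$ the little $q$-Jacobi polynomials are
$$
p_n(z)=p_n(z;a,b;q)={}_2\varphi_1\left({q^{-n},\,abq^{n+1}\atop aq};q,qz\right), \tag{2.1}
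$$
cf. [1], [8, §14.12]. They are orthogonal with respect to the masses $(aq)^k(bq;q)_k/(q;q)_k$ at the points $q^k$, $k\in\mathbb Z_+$, and $p_n(0)=1$. From now on $g(l,m,n)$ refers to these polynomials. We write $a=q^\alpha$, $b=q^\beta$, so that $\alpha,\beta>-1$.

The three-term recurrence relation is
$$
zp_n=-a_np_{n+1}+(a_n+c_n)p_n-c_np_{n-1}, \tag{2.2}
$$
where $a_0=(1-aq)/(1-abq^2)$, $c_0=0$, and for $n\geq 1$
$$
a_n=q^n\frac{(1-aq^{n+1})(1-abq^{n+1})}{(1-abq^{2n+1})(1-abq^{2n+2})},\qquad
c_n=aq^n\frac{(1-q^n)(1-bq^n)}{(1-abq^{2n})(1-abq^{2n+1})}.
$$

We need the $q$-difference equation with a free scale. For $0<A<q^{-1}$ put
$$
(Y_{A,s,t}f)(z)=\frac1z\Bigl((1+A)f(z)-(1-sz)f(z/q)-A(1-tz)f(qz)\Bigr). \tag{2.3}
$$
A formal power series $f=\sum f_rz^r$ satisfies $Y_{A,s,t}f=\lambda f$ if and only if
$$
f_{r+1}=-\frac{q^{r+1}(\lambda-sq^{-r}-Atq^r)}{(1-q^{r+1})(1-Aq^{r+1})}\,f_r,\qquad r\ge0. \tag{2.4}
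$$
Let $F(z;A,s,t,\lambda)$ be the solution with constant term $1$. Comparing (2.4) with (2.1) gives
$$
F(z;A,s,t,sq^{-n}+Atq^n)=p_n\bigl(sz;A,t/(qs);q\bigr). \tag{2.5}
$$
In particular, with $Y=Y_{a,1,bq}$,
$$
Yp_n=y_np_n,\qquad y_n=q^{-n}+abq^{n+1}.
$$
We also put $y_r^*=bq^{-r}+aq^{r+1}$. Then
$$
\begin{aligned}
y_n-y_r&=q^{-n}(1-q^{n-r})(1-abq^{n+r+1}),\\
y_n-y_r^*&=q^{-n}(1-bq^{n-r})(1-aq^{n+r+1}).
\end{aligned} \tag{2.6}
$$
Both differences are positive for $0\le r<n$.

The following contiguous relations are of standard type.

**Lemma 2.1.** *Let $0<A<1$, $f(z)=F(z;A,s,t,\lambda)$, $\sigma=1-qsz$ and $\tau=1-tz$. Then*
$$
\begin{aligned}
f(z)-f(qz)&=-qz\,\frac{\lambda-s-At}{1-qA}\,F(z;qA,s,qt,q\lambda),\\
f(z)-Af(qz)&=(1-A)\,F(z;A/q,s,qt,\lambda),\\
\sigma f(z)-A\tau f(qz)&=(1-A)\,F(z;A/q,qs,t,\lambda),\\
\sigma f(z)-\tau f(qz)&=-qz\,\frac{\lambda-qAs-t/q}{1-qA}\,F(z;qA,qs,t,q\lambda),\\
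f(qz)&=F(z;A,qs,qt,q\lambda).
\end{aligned}
$$

*Proof.* The constant terms agree. For $r\ge1$ it follows from (2.4) that the coefficients of $z^r$ on the five left hand sides are
$$
(1-q^r)f_r,\quad (1-Aq^r)f_r,\quad -q^r\frac{\lambda-qs-At/q}{1-q^r}f_{r-1},\quad -q^r\frac{\lambda-qAs-t/q}{1-Aq^r}f_{r-1},\quad q^rf_r .
$$
By (2.4) for the shifted parameters and induction on $r$, these are also the coefficients on the right hand sides. ∎

## 3. The $q$-difference operator on products

In this section $0<a,b<1$, and the integers $0\le l\le m$ are fixed. To a point $x=(u,v,j)\in\mathbb Z_+^3$ we attach
$$
k=u+v+j,\qquad A=aq^{k+j},\qquad B=bq^{u+v},\qquad s=q^{-u},\qquad t=bq^{v+1}.
$$
Define
$$
\begin{aligned}
\omega_x(z)&=z^{k+j}\,(q^{1-u}z;q)_u\,(bqz;q)_v,\\
\Phi_x(z)&=\omega_x(z)\,F(z;A,s,t,q^{v+j}y_l)\,F(z;A,s,t,q^{v+j}y_m).
\end{aligned}
$$
For $k\le l$ this is a polynomial, since by (2.5)
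$$
\Phi_x(z)=\omega_x(z)\,p_{l-k}(q^{-u}z;A,B;q)\,p_{m-k}(q^{-u}z;A,B;q). \tag{3.1}
$$
Note that $\Phi_0=p_lp_m$ and $\Phi_x(0)=\delta_{x,0}$.

We shall express $Y\Phi_x$ in terms of $\Phi_x$ and ten neighbours. Put
$$
\Delta=(1-A)(1-B),\qquad e=\frac{q^{2(v+j)}}{(1-qA)^2},
$$
$$
P_r=(y_l-y_r)(y_m-y_r),\qquad P_r^*=(y_l-y_r^*)(y_m-y_r^*).
$$
The neighbours $x_i$ and the numbers $\pi_i=\pi_i(x)$, $K_i=K_i(x)$ are defined by the following table.

| $i$ | $x_i$ | $\pi_i$ | $K_i$ |
|---|---|---|---|
| 1 | $(u,v+1,j)$ | $(1-bq^v)(1-aq^k)/\Delta$ | $Aq^2eP_k$ |
| 2 | $(u,v+1,j-1)$ | $aq^k(1-bq^v)(1-q^j)/\Delta$ | $(1-A)^2/A$ |
| 3 | $(u-1,v,j)$ | $aq^{v+j}(1-q^u)(1-bq^k)/\Delta$ | $(1-A)^2/A$ |
| 4 | $(u-1,v,j+1)$ | $q^v(1-q^u)(b-aq^j)/\Delta$ | $Aq^2eP_j^*$ |
| 5 | $(u-1,v+1,j)$ | $q^{1-u}(1-q^u)(1-bq^v)$ | $A$ |
| 6 | $(u+1,v,j)$ | $q^{v+j}(1-bq^u)(1-aq^k)/\Delta$ | $aeP_k/A$ |
| 7 | $(u+1,v,j-1)$ | $q^v(1-bq^u)(1-q^j)/\Delta$ | $a(1-A)^2/A$ |
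| 8 | $(u,v-1,j)$ | $(1-q^v)(1-bq^k)/\Delta$ | $a(1-A)^2/A$ |
| 9 | $(u,v-1,j+1)$ | $q^k(1-q^v)(b-aq^j)/\Delta$ | $aeP_j^*/A$ |
| 10 | $(u+1,v-1,j)$ | $q^{-u}(1-q^v)(1-bq^u)$ | $a/A$ |

We have $\pi_i=0$ whenever $x_i\notin\mathbb Z_+^3$, and such terms are omitted below. Adding entries of the table gives
$$
\begin{aligned}
\pi_1+\pi_2&=\frac{1-bq^v}{1-B},&\pi_3+\pi_4&=\frac{bq^v-B}{1-B},&\pi_2+\pi_3&=\frac{aq^{v+j}-A}{1-A},\\
\pi_6+\pi_7&=\frac{q^v-B}{1-B},&\pi_8+\pi_9&=\frac{1-q^v}{1-B},&\pi_7+\pi_8&=\frac{1-q^{v+j}}{1-A}.
\end{aligned} \tag{3.2}
$$
In particular $\pi_1+\dots+\pi_4=\pi_6+\dots+\pi_9=1$.

**Proposition 3.1.** *For each $x\in\mathbb Z_+^3$ there is a real constant $d_x$ such that*
$$
Y\Phi_x=d_x\Phi_x-\sum_{i=1}^{10}K_i\pi_i\,\Phi_{x_i}. \tag{3.3}
$$

*Proof.* Write $\Phi_x=\omega_xfh$, where $f$ and $h$ are the two series $F$. We abbreviate $f=f(z)$, $f_\pm=f(q^{\pm1}z)$, and similarly for $h$. Put
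$$
\sigma=1-qsz,\qquad\tau=1-tz,\qquad\sigma'=1-sz,\qquad\tau'=1-tz/q .
$$
The definition of $\omega_x$ gives
$$
\frac{\omega_x(qz)}{\omega_x(z)}=\frac Aa\,\frac{(1-qz)\,\tau}{\sigma\,(1-bqz)}.
$$
Hence
$$
-\frac{Y\Phi_x}{\omega_x}=\frac{A\tau(1-qz)}{z\sigma}\,f_+h_++\frac aA\,\frac{\sigma'(1-bz)}{z\tau'}\,f_-h_--\frac{1+a}{z}\,fh. \tag{3.4}
$$

Consider the ten bilinear expressions
$$
\begin{aligned}
N_1&=\frac\tau z(f-f_+)(h-h_+),& N_6&=\frac{\sigma'}z(f_--f)(h_--h),\\
N_2&=\frac\tau z(f-Af_+)(h-Ah_+),& N_7&=\frac{\sigma'}z(f_--Af)(h_--Ah),\\
N_3&=\frac{(\sigma f-A\tau f_+)(\sigma h-A\tau h_+)}{z\sigma},& N_8&=\frac{(\sigma'f_--A\tau'f)(\sigma'h_--A\tau'h)}{z\tau'},\\
N_4&=\frac{(\sigma f-\tau f_+)(\sigma h-\tau h_+)}{z\sigma},& N_9&=\frac{(\sigma'f_--\tau'f)(\sigma'h_--\tau'h)}{z\tau'},\\
N_5&=\frac\tau\sigma f_+h_+,& N_{10}&=\frac{\sigma'}{\tau'}f_-h_- .
\end{aligned}
$$
Raising $u$, $v$ or $j$ by one multiplies $\omega_x$ by $z\sigma'$, $z\tau$ or $z^2$, respectively. Lowering them divides $\omega_x$ by $z\sigma$, $z\tau'$ or $z^2$. Moreover, for $\lambda=q^{v+j}y$ we have
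$$
\lambda-s-At=q^{v+j}(y-y_k),\qquad \lambda-qAs-t/q=q^{v+j}(y-y_j^*).
$$
So Lemma 2.1 identifies $\omega_xN_i$ with a constant multiple of $\Phi_{x_i}$ for $i\le5$. For $i\ge6$ we use the same lemma with $z$ replaced by $z/q$, together with its last formula. It follows that the sum in (3.3) equals $\omega_x(S_++S_-)$, where
$$
\begin{aligned}
S_+&=A\pi_1N_1+A^{-1}\pi_2N_2+A^{-1}\pi_3N_3+A\pi_4N_4+A\pi_5N_5,\\
S_-&=aA^{-1}(\pi_6N_6+\pi_7N_7+\pi_8N_8+\pi_9N_9+\pi_{10}N_{10}).
\end{aligned}
$$

We now expand $S_\pm$. By (3.2),
$$
\begin{aligned}
(\pi_1+\pi_2)\sigma+(\pi_3+\pi_4)\tau+\pi_5z&=1-qz,\\
(\pi_6+\pi_7)\tau'+(\pi_8+\pi_9)\sigma'+\pi_{10}z&=1-bz .
\end{aligned}
$$
These identities give the coefficients of $f_+h_+$ and $f_-h_-$. The remaining coefficients follow from the last column of (3.2). With $\xi=q^{-u-j}$ we find
$$
\begin{aligned}
S_+&=\frac{A\tau(1-qz)}{z\sigma}f_+h_+-\frac{\xi A\tau}{z}(f_+h+fh_+)+\Bigl(\frac{(1+A)\xi-1}{z}+C_+\Bigr)fh,\\
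S_-&=\frac aA\frac{\sigma'(1-bz)}{z\tau'}f_-h_--\frac{\xi\sigma'}{z}(f_-h+fh_-)+\Bigl(\frac{(1+A)\xi-a}{z}+C_-\Bigr)fh,
\end{aligned}
$$
where $C_\pm$ do not depend on $z$. By (2.3),
$$
A\tau f_++\sigma'f_-=(1+A-q^{v+j}y_lz)f,
$$
and the same holds for $h$ with $y_m$ in place of $y_l$. Use this to eliminate the mixed terms in $S_++S_-$, and compare with (3.4). The result is
$$
S_++S_-=-\frac{Y\Phi_x}{\omega_x}+\bigl(q^{v-u}(y_l+y_m)+C_++C_-\bigr)fh,
$$
which is (3.3). ∎

## 4. Addition formula and nonnegative linearization

In this section we symmetrise the matrix in (3.3) and draw the conclusions. At first we keep the assumptions of §3.

Let $T_l=\{x\in\mathbb Z_+^3: k\le l\}$. Only the steps $i=1$ and $i=6$ increase $k$, and their coefficients contain the factor $P_k$. Since $P_l=0$, Proposition 3.1 gives a closed finite system
$$
Y\Phi_x=\sum_{x'\in T_l}M_{x,x'}\Phi_{x'},\qquad x\in T_l. \tag{4.1}
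$$
Here $M_{x,x}=d_x$, $M_{x,x_i}=-K_i\pi_i$, and all other entries are zero.

For $x\in T_l$ define the weight
$$
w_x=\frac{(1-A)(1-B)}{(1-a)(1-b)}\,\nu_x\,G_x, \tag{4.2}
$$
where
$$
\begin{aligned}
\nu_x&=a^{-u}\Bigl(\frac ba\Bigr)^{j}\,\frac{(b;q)_u\,(b;q)_v\,(a;q)_k\,(a/b;q)_j}{(q;q)_u\,(q;q)_v\,(bq;q)_k\,(q;q)_j},\\
G_x&=\frac{(aq)^{k+j}\,q^{2(k+j)(v+j)}}{(aq;q)_{k+j}^4}\prod_{r=0}^{k-1}P_r\prod_{r=0}^{j-1}P_r^* .
\end{aligned}
$$
Then $w_0=1$, and $G_x>0$ by (2.6).

**Proposition 4.1.** *For all $x,x'\in T_l$ we have $w_xM_{x,x'}=w_{x'}M_{x',x}$.*

*Proof.* By continuity we may assume $a\ne b$, so that no weight vanishes. The ten steps form five pairs $(i,i')$ of mutually inverse steps:
$$
(1,8),\quad(6,3),\quad(4,7),\quad(9,2),\quad(5,10).
$$
Let $x'=x_i$. In these five cases the definition of $\nu$ gives, in the same order, the following values of $\nu_{x'}/\nu_x$:
$$
\frac{(1-bq^v)(1-aq^k)}{(1-q^{v+1})(1-bq^{k+1})},\qquad
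\frac{(1-bq^u)(1-aq^k)}{a(1-q^{u+1})(1-bq^{k+1})},\qquad
\frac{(1-q^u)(b-aq^j)}{(1-bq^{u-1})(1-q^{j+1})},
$$
$$
\frac{(1-q^v)(b-aq^j)}{a(1-bq^{v-1})(1-q^{j+1})},\qquad
\frac{a(1-q^u)(1-bq^v)}{(1-bq^{u-1})(1-q^{v+1})}.
$$
According to the table, the first four equal $\Delta(x)\pi_i(x)/\bigl(\Delta(x')\pi_{i'}(x')\bigr)$. The fifth is $a$ times this quotient.

The corresponding values of $G_{x'}/G_x$ are
$$
\frac{q^3A^2eP_k}{a(1-qA)^2},\qquad\frac{aqeP_k}{(1-qA)^2},\qquad\frac{q^3A^2eP_j^*}{a(1-qA)^2},\qquad\frac{aqeP_j^*}{(1-qA)^2},\qquad\frac{A^2}{a^2}.
$$
The first four steps replace $A$ by $qA$, and the fifth leaves $A$ unchanged. So the first four values equal $K_i(x)/K_{i'}(x')$, and the fifth is $a^{-1}$ times this quotient. Multiplying, we obtain $w_{x'}/w_x=M_{x,x'}/M_{x',x}$ in each case. ∎

Consider the polynomial in two variables
$$
R(z,z')=\sum_{x\in T_l}w_x\,\Phi_x(z)\,\Phi_x(z').
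$$
By (4.1) and Proposition 4.1, applying $Y$ in $z$ gives the same result as applying $Y$ in $z'$. Expand $R$ in the basis $p_n(z)p_{n'}(z')$. The eigenvalues $y_n$ are distinct, so only terms with $n=n'$ occur:
$$
R(z,z')=\sum_n r_n\,p_n(z)\,p_n(z'). \tag{4.3}
$$
This brings us to the main result.

**Theorem 4.2.** *Let $0<a,b<q^{-1}$ and $0\le l\le m$. With $\Phi_x$ and $w_x$ given by (3.1) and (4.2), we have the addition formula*
$$
\sum_{n=m-l}^{m+l}g(l,m,n)\,p_n(z)\,p_n(z')=\sum_{x\in T_l}w_x\,\Phi_x(z)\,\Phi_x(z'). \tag{4.4}
$$
*If $\alpha\ge\beta\ge0$, then $g(l,m,n)\ge0$ for all $n$. If $\alpha>\beta\ge0$, then $g(l,m,n)>0$ for $m-l\le n\le m+l$.*

*Proof.* First let $a,b<1$. Put $z'=0$ in (4.3). Since $\Phi_x(0)=\delta_{x,0}$ and $p_n(0)=1$, we get $p_lp_m=\sum r_np_n$. So $r_n=g(l,m,n)$, and (4.4) follows.

The singularities of $w_x$ at $a=1$ and $b=1$ are removable, because
$$
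\frac{(1-A)\,(a;q)_k}{1-a}\qquad\text{and}\qquad\frac{(1-B)\,(b;q)_u\,(b;q)_v}{1-b} \tag{4.5}
$$
are polynomials in $a$ and in $b$. Both sides of (4.4) are thus rational in $a,b$ and regular for $0<a,b<q^{-1}$. So (4.4) holds in this whole range.

Expand $\Phi_x=\sum_n\gamma_x(n)p_n$, with real coefficients $\gamma_x(n)$. The coefficient of $p_n(z)p_n(z')$ in (4.4) is
$$
g(l,m,n)=\sum_{x\in T_l}w_x\,\gamma_x(n)^2 . \tag{4.6}
$$
If $a\le b\le1$, then $(a/b;q)_j$ and both factors (4.5) are nonnegative. The other factors of $w_x$ are positive. Hence $g(l,m,n)\ge0$.

Finally let $a<b\le1$. Then $w_x>0$ for $x=(0,0,j)$, $0\le j\le l$, and for $x=(0,1,j)$, $0\le j<l$. The corresponding $\Phi_x$ vanish at $z=0$ to the orders $0,1,\dots,2l$, so they are linearly independent. Therefore the positive semidefinite kernel on the right of (4.4) has rank at least $2l+1$. The left hand side has exactly $2l+1$ terms, so none of them vanishes. ∎

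**Remark.** For $\beta=0$ only the terms with $uv=0$ survive in (4.4), and we recover the nonnegativity proved in [10] and [4]. For $\alpha=\beta$ only the terms with $j=0$ survive. For $\alpha\ge0>\beta$ the weights with $u,v\ge1$ are negative, which is why (4.6) does not decide that case.

Putting $z=0$ in (1.1) gives $\sum_ng(l,m,n)=1$. By Lasser [12], orthogonal polynomials whose linearization coefficients are nonnegative and sum to $1$ define a polynomial hypergroup.

**Corollary 4.3.** *For $0<q<1$ and $\alpha\ge\beta\ge0$, the convolution $\delta_l*\delta_m=\sum_ng(l,m,n)\delta_n$ makes $\mathbb Z_+$ a commutative hypergroup.*

## 5. The limit $q\uparrow1$ and necessary conditions

We show that neither $\alpha\ge\beta$ nor $\alpha\ge0$ can be dropped. The first condition is inherited from the Jacobi polynomials.

For fixed $\alpha,\beta>-1$, the polynomial $p_n$ tends to ${}_2F_1(-n,n+\alpha+\beta+1;\alpha+1;z)$ as $q\uparrow1$. The limit has exact degree $n$, so the linearization coefficients converge as well. The limit polynomials are orthogonal for the beta density proportional to $z^\alpha(1-z)^\beta$ on $[0,1]$. The one of degree one is $1-z/\bar z$, where $\bar z$ is the mean. So the limit of $g(1,1,1)$ is a negative multiple of the third central moment, which equals
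$$
\frac{2(\alpha+1)(\beta+1)(\beta-\alpha)}{(\alpha+\beta+2)^3(\alpha+\beta+3)(\alpha+\beta+4)}.
$$
Consequently,
$$
g(1,1,1)<0\quad\text{if }\alpha<\beta\text{ and }q\text{ is close to }1. \tag{5.1}
$$

The condition $\alpha\ge0$ is not needed for the Jacobi polynomials. To detect it we let the degrees tend to infinity before $q$ tends to $1$.

**Proposition 5.1.** *Let $-1<\alpha<0$. There is a number $q_\alpha<1$ such that, for all $q\in(q_\alpha,1)$ and all $\beta>-1$, some coefficient $g(l,m,m)$ is negative.*

*Proof.* First fix $q$. Let $\mu_N(m)$ be the coefficient of $p_m$ in the expansion of $z^Np_m$. By (2.2) it is a sum over the paths $m=n_0,n_1,\dots,n_N=m$ in $\mathbb Z_+$ with steps $1,0,-1$. A step from $n$ has weight $-a_n$, $a_n+c_n$ or $-c_n$, respectively, and the weights along a path are multiplied.

These weights are bounded in absolute value by $Cq^n$ for some $C$. Moreover $\sum_i(m-n_i)\le N^2/4$ on every path. Hence
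$$
|\mu_N(m)|\le(3C)^Nq^{mN-N^2/4}. \tag{5.2}
$$
Since $q^{-n}a_n\to1$ and $q^{-n}c_n\to a$, the limit $\mu_N=\lim_{m\to\infty}q^{-mN}\mu_N(m)$ exists. It is the analogous sum over the paths from $0$ to $0$ in $\mathbb Z$, with step weights $-q^n$, $(1+a)q^n$ and $-aq^n$. Therefore
$$
|\mu_N|\le(2+2a)^Nq^{-N^2/4},\qquad \lim_{q\uparrow1}\mu_N=\binom{2N}{N}. \tag{5.3}
$$
The last value is the constant term of $(2-\zeta-\zeta^{-1})^N$.

Inserting (2.1) for $p_l$ in the product $p_lp_m$, we find
$$
g(l,m,m)=\sum_{N=0}^l(-1)^Nq^{\frac12N(N+1)-lN}\,\frac{(q^{l-N+1},abq^{l+1};q)_N}{(q,aq;q)_N}\,\mu_N(m).
$$
Take $l=m-r$ with $r\in\mathbb Z_+$ fixed. By (5.2) and dominated convergence,
$$
\lim_{m\to\infty}g(m-r,m,m)=\phi_q(q^r),\qquad
\phi_q(z)=\sum_{N=0}^\infty\frac{q^{\frac12N(N+1)}\mu_N}{(q,aq;q)_N}(-z)^N . \tag{5.4}
$$
The function $\phi_q$ does not depend on $\beta$.

Next let $q\uparrow1$. We claim that, uniformly for bounded $X$,
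$$
\phi_q\bigl((1-q)^2X\bigr)\longrightarrow H_\alpha(X)=\sum_{N=0}^\infty\binom{2N}{N}\frac{(-X)^N}{N!\,(\alpha+1)_N}. \tag{5.5}
$$
Termwise convergence follows from (5.3). For a majorant, write $[c]_q=(1-q^c)/(1-q)$. We have $[\alpha+1]_q\ge\alpha+1$. For integers $n\ge1$ we have $[\alpha+1+n]_q\ge1$, and $[n]_q$ is nondecreasing in $q$. So for $q\ge q_1\ge\frac12$ the $N$-th term on the left of (5.5) is bounded by
$$
\frac{(6|X|)^N}{(\alpha+1)\,[1]_{q_1}\cdots[N]_{q_1}}.
$$
This is summable if $6|X|<(1-q_1)^{-1}$. Since $q_1$ may be taken arbitrarily close to $1$, the claim follows.

The function $H_0(X)$ is the square $J_0(2\sqrt X)^2$ of a Bessel function, cf. [16, §5.4]. Hence it has a zero $X_0>0$. For $-1<\alpha<0$, termwise use of the beta integral gives
$$
\int_0^1t^\alpha(1-t)^{-\alpha-1}H_\alpha(X_0t)\,dt=\Gamma(\alpha+1)\Gamma(-\alpha)H_0(X_0)=0 .
$$
As $H_\alpha(0)=1$, the function $H_\alpha$ must be negative on some interval $[X_1,X_2]$ with $0<X_1<X_2$.

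For all $q$ close enough to $1$, the left hand side of (5.5) is negative on $[X_1,X_2]$, and this interval contains a point $q^r(1-q)^{-2}$ with $r\in\mathbb Z_+$. Then $\phi_q(q^r)<0$. By (5.4), $g(m-r,m,m)<0$ for all large $m$. ∎

Combining Theorem 4.2, (5.1) and Proposition 5.1 gives the following characterisation.

**Theorem 5.2.** *Let $\alpha,\beta>-1$, with $(\alpha,\beta)$ outside the half-strip $\alpha\ge0>\beta$. The following are equivalent.*

1. *The polynomials $p_n(z;q^\alpha,q^\beta;q)$ have nonnegative linearization coefficients for every $q\in(0,1)$.*
2. *They have nonnegative linearization coefficients for a sequence of values of $q$ tending to $1$.*
3. *$\alpha\ge\beta\ge0$.*

*In particular, for $\beta\ge0$ the condition is $\alpha\ge\beta$, and for $\alpha=\beta>-1$ it is $\alpha\ge0$.*

**Remark.** The proof of Proposition 5.1 also applies to the Hahn–Exton $q$-Bessel function $\mathcal J(z)={}_1\varphi_1(0;aq;q,qz)$. The functions $e_n(k)=\mathcal J(q^{k-n})$ on $\mathbb Z$ are orthogonal for the weight $(aq)^k$, cf. Koornwinder and Swarttouw [11, Proposition 2.6]. The power series of $\mathcal J$ shows that
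$$
q^ke_n=q^n\bigl(-e_{n+1}+(1+a)e_n-ae_{n-1}\bigr).
$$
So the $\mu_N$ are the normalised moments of the masses $(aq)^k\mathcal J(q^k)^2$ at the points $q^k$. Hence $\phi_q(q^r)$ is a positive multiple of
$$
\sum_{k\in\mathbb Z}(aq)^k\,\mathcal J(q^k)^2\,\mathcal J(q^{k+r}),
$$
which is, up to a positive factor, a value of the kernel of the $q$-Bessel translation. Dhaouadi and Fitouhi [3] found that for each order $-1<\alpha<0$ this translation fails to be positive for some $q$. The argument above shows that it fails for every $q$ sufficiently close to $1$.

## References

1. G.E. Andrews and R. Askey, *Enumeration of partitions: the role of Eulerian series and $q$-orthogonal polynomials*, in "Higher Combinatorics" (M. Aigner, ed.), Reidel, 1977, 3–26.
2. R. Askey, *Linearization of the product of orthogonal polynomials*, in "Problems in Analysis" (R. Gunning, ed.), Princeton University Press, 1970, 131–138.
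3. L. Dhaouadi and A. Fitouhi, *On the Graf's addition theorem for Hahn Exton $q$-Bessel function*, arXiv:0707.1745.
4. P.G.A. Floris, *A non-commutative discrete hypergroup associated with $q$-disk polynomials*, J. Comput. Appl. Math. **68** (1996), 69–78; arXiv:math/9411230.
5. G. Gasper, *Linearization of the product of Jacobi polynomials I, II*, Canad. J. Math. **22** (1970), 171–175, 582–593.
6. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
7. S. Kahler, *Nonnegative and strictly positive linearization of Jacobi and generalized Chebyshev polynomials*, arXiv:1812.05542.
8. R. Koekoek, P.A. Lesky and R.F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
9. T.H. Koornwinder, *Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula*, J. London Math. Soc. (2) **18** (1978), 101–114.
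10. T.H. Koornwinder, *Discrete hypergroups associated with compact quantum Gelfand pairs*, Contemp. Math. **183** (1995), 213–235; arXiv:math/9403217.
11. T.H. Koornwinder and R.F. Swarttouw, *On $q$-analogues of the Fourier and Hankel transforms*, Trans. Amer. Math. Soc. **333** (1992), 445–461; corrected version arXiv:1208.2521.
12. R. Lasser, *Orthogonal polynomials and hypergroups*, Rend. Mat. (7) **3** (1983), 185–209.
13. W. Młotkowski and R. Szwarc, *Nonnegative linearization for polynomials orthogonal with respect to discrete measures*, Constr. Approx. **17** (2001), 413–429.
14. M. Rahman, *The linearization of the product of continuous $q$-Jacobi polynomials*, Canad. J. Math. **33** (1981), 961–987.
15. R. Szwarc, *Orthogonal polynomials and a discrete boundary value problem I, II*, SIAM J. Math. Anal. **23** (1992), 959–964, 965–969.
16. G.N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
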